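# The exact fundamental length of Wick entire functions of a free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a real entire function of order at most two and type at most $g$. Soloviev proved that the field $:\!F(\phi)\!:$ is localizable at length $\sqrt{g/6}$ and quasilocal at length $2\sqrt{g/6}$. We determine the exact localization length for every such $F$ and every mass. At mass zero its square is $\limsup \log|F(x+iy)|/(6x^2+12y^2)$. We also determine the optimal quasilocality length for the class. It is less than $1.55\sqrt{g/6}$ for every mass, and greater than $1.51\sqrt{g/6}$ at mass zero.

## 1. Setting and results

Let $\phi$ be the free neutral scalar field of mass $\mu\ge0$ in four dimensions. Write $V^+$ for the open forward cone, $e_0=(1,0,0,0)$, $p=(\omega,\mathbf p)$ for a point of the mass shell, and $d\nu=d^3\mathbf p/((2\pi)^32\omega)$. Put
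$$\Delta(z)=\int e^{-ip\cdot z}d\nu,\qquad D(t)=\int e^{-t\omega}d\nu=\frac{\mu K_1(\mu t)}{4\pi^2t}\quad(\operatorname{Re}t>0).$$
For $t>0$ we have $D(t)\le1/(4\pi^2t^2)$, with equality exactly when $\mu=0$. If $z=x-i\eta$ with $\eta\in V^+$, then $\Delta(z)=D(\sqrt{-z^2})$ and $|\Delta(z)|\le D(\sqrt{\eta^2})$.

Throughout, $F(s)=\sum d_js^j/j!$ is a nonzero entire function with real coefficients and
$$g(F):=\limsup_{|s|\to\infty}|s|^{-2}\log|F(s)|<\infty .$$
Let $\varphi=\,:\!F(\phi)\!:$, and consider the Wick series
$$\mathcal G_n(s;w)=\exp\Big(\sum_{i<j}w_{ij}\partial_i\partial_j\Big)F(s_1)\cdots F(s_n),$$
which converges for small $w$. The Wightman functions of $\varphi$ are
$$W_n(\zeta)=\mathcal G_n(0;w),\qquad w_{ij}=\Delta(z_i-z_j),\quad \zeta_j=z_j-z_{j+1}.$$
They are bounded and holomorphic on
$$\mathcal T_l=\{\zeta:-\operatorname{Im}\zeta_j\in le_0+V^+\text{ for all }j\}$$
when $l$ is large. We call such configurations *deep*.

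For $O\subset\mathbb R^d$, let $A_\ell(O)$ consist of the functions holomorphic in the complex $\ell$-neighbourhood of $O$, taken in the maximum norm, that decrease rapidly on every smaller neighbourhood. It carries the corresponding weighted supremum norms. Integration over a deep contour makes $W_n$ a functional on $A_\infty(\mathbb R^{4(n-1)})$. Two of the axioms of [1], which go back to Iofa, Fainberg and Soloviev, involve a length.

* **(L$_\ell$)** Every $W_n$ extends continuously to $A_\ell(\mathbb R^{4(n-1)})$.
* **(C$_\ell$)** For all $n$ and $k$, the difference between $W_n$ and its image under $z_k\leftrightarrow z_{k+1}$ extends continuously to $A_\ell(V_{(k)})$, where $V_{(k)}=\{\xi:\xi_k^2>0\}$.

### Previous results

Rieckers [3] constructed the field $:\!e^{g\phi^2}\!:$. Brüning and Nagamachi [4] verified for it weaker axioms, which restrict one difference variable at a time.

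The best result I know for the axioms above is Soloviev's [1, Theorems 1–3 and 5]; see also [2]. If $d_j^2\le C(2g)^jj!$, which implies $g(F)\le g$, then (L$_\ell$) and (C$_{2\ell}$) hold with $\ell=\sqrt{g/6}$. He also proves the remaining axioms, which involve no length. These are sufficient conditions only, and they depend on neither the mass nor the signs of the $d_j$.

### New results

Define
$$\alpha(l)=2\int\frac{d\nu}{e^{l\omega}-1},\qquad \beta(l)=2\int\frac{d\nu}{e^{l\omega}+1},\qquad Q_l(x+iy)=\frac{x^2}{2\alpha(l)}+\frac{y^2}{2\beta(l)} .$$
Let $P$ be the energy-momentum operator and $H=P^0$.

**Theorem 1.** *For every $\mu\ge0$, every $F$ and every $\ell>0$, the following are equivalent.*

* *(a) (L$_\ell$) holds.*
* *(b) Every $W_n$ continues holomorphically to $\mathcal T_\ell$.*
* *(c) The form $e^{-lH/2}\varphi(0)e^{-lH/2}$ is bounded for every $l>\ell$.*
* *(d) $\limsup_{|s|\to\infty}\log|F(s)|/Q_\ell(s)\le1$.*

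The functions $\alpha$ and $\beta$ have negative derivatives and tend to $0$ at infinity. So (d) says $\ell\ge\ell(F)$ for a number $\ell(F)\in[0,\infty)$, the exact fundamental length.

For $\mu=0$ we have $\alpha=1/(12l^2)$ and $\beta=1/(24l^2)$, so
$$\ell(F)^2=\limsup_{|x+iy|\to\infty}\frac{\log|F(x+iy)|}{6x^2+12y^2}.$$
For example, with $g>0$, the functions $e^{gs^2}$, $\cos(gs^2)$ and $e^{-gs^2}$ have $\ell(F)^2=g/6$, $g/(6\sqrt2)$ and $g/12$. For $\mu>0$, every $F$ with $g(F)\le g$ has $\ell(F)<\sqrt{g/6}$.

For $0<b<L$, let $\mathsf M_{L,b}$ be the matrix with zero diagonal and off-diagonal entries $D(|t-t'|)$, where $t,t'$ range over
$$\{\pm b/2\}\cup\{\pm(jL-b/2):j\ge1\}.$$
With $\|\cdot\|$ the operator norm on $\ell^2$, set
$$L_*=\min\{L:\ 2g\|\mathsf M_{L,b}\|\le1\text{ for some }b\in(0,L)\}.$$

**Theorem 2.** *Let $g>0$. If $g(F)\le g$, then (L$_{L_*}$) and (C$_{L_*}$) hold. For $F=e^{gs^2}$ and $L<L_*$, the conditions (L$_L$) and (C$_L$) do not both hold. Moreover, $L_*<1.55\sqrt{g/6}$ for all $\mu$, and $L_*>1.51\sqrt{g/6}$ for $\mu=0$.*

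Thus $L_*$ is the optimal replacement for $2\sqrt{g/6}$ in [1, Theorem 5]. It is optimal for the class; I do not compute the best length in (C) for each individual $F$.

The hardest implication is (b)⇒(d). The Wick series can continue beyond its domain of convergence, and one must exclude further cancellations for arbitrary, possibly lacunary, $F$.

## 2. Energy bounds

We repeatedly use the following form of Cauchy's inequality. If $h$ is entire and $|h(s)|\le B\exp\sum a_j|s_j|^2$, then
$$|\partial^\gamma h(0)|\le B\sqrt{\gamma!}\,\prod_j(2ea_j)^{\gamma_j/2}.\tag{1}$$

For $\alpha,\beta>0$ put
$$Q(x+iy)=\frac{x^2}{2\alpha}+\frac{y^2}{2\beta},\qquad Q^*(x+iy)=\frac{\alpha x^2+\beta y^2}{2}.$$

**Lemma 1.** *If $\limsup\log|F|/Q<1$, then $F(s)=\int e^{\lambda s}d\varrho(\lambda)$ for a complex measure $\varrho$ on $\mathbb C$ with $\int e^{Q^*}d|\varrho|<\infty$.*

*Proof.* We use a weighted reproducing formula of Berndtsson–Andersson type [6]. For $z=x+iy$ let $\lambda(z)=x/\alpha-iy/\beta$, and let $c=(1/\alpha+1/\beta)/2$. Then $\operatorname{Re}(\lambda(z)z)=2Q(z)$ and $Q^*(\lambda(z))=Q(z)$. So it suffices to prove
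$$F(s)=\frac c\pi\int F(z)e^{\lambda(z)(s-z)}\,d^2z .$$
The integral converges absolutely. With $z=s+w$, the integrand is $e^{-c|w|^2}$ times an entire function of $w$ whose value at $0$ is $F(s)$. Average over circles. ∎

Taking $Q=g'|z|^2$ with $g'>g(F)$, so that $Q^*=|\lambda|^2/4g'$, gives
$$\mathcal G_n(s;w)=\int\exp\Big(\sum_{i<j}w_{ij}\lambda_i\lambda_j+\sum_j\lambda_js_j\Big)d\varrho^{\otimes n}.\tag{2}$$
Consequently, if $\mathsf M$ is a symmetric nonnegative matrix,
$$2g(F)\|\mathsf M\|<1\ \Longrightarrow\ \mathcal G_n(0;w)\text{ converges absolutely and uniformly for }|w_{ij}|\le\mathsf M_{ij}.\tag{3}$$

Let $\mathcal E(u)=\sum u^{\otimes k}/\sqrt{k!}$, for $u\in L^2(\nu)$, be the exponential vectors of Fock space, and let $\Omega=\mathcal E(0)$. Scalar products are antilinear in the first argument.

For $\eta,\eta'\in V^+$ put $f=e^{-p\cdot\eta/2}$, $f'=e^{-p\cdot\eta'/2}$ and $A=ff'$. The form $T(\eta,\eta')=e^{-P\cdot\eta/2}\varphi(0)e^{-P\cdot\eta'/2}$ is defined on exponential vectors by
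$$\mathcal K(u,v)=\langle\mathcal E(u),T(\eta,\eta')\mathcal E(v)\rangle=F(\langle u,f\rangle+\langle f',v\rangle)\,e^{\langle u,Av\rangle}.\tag{4}$$
Set
$$\alpha(\eta,\eta')=\int\frac{f^2+f'^2+2A^2}{1-A^2}d\nu,\qquad\beta(\eta,\eta')=\int\frac{f^2+f'^2-2A^2}{1-A^2}d\nu .$$
At $\eta=\eta'=le_0$ these equal $\alpha(l)$ and $\beta(l)$. Call $(\eta,\eta')$ *admissible* if the corresponding $Q$ satisfies the hypothesis of Lemma 1.

**Lemma 2.** *If $(\eta,\eta')$ is admissible, then $T(\eta,\eta')$ is bounded.*

*Proof.* By Lemma 1 it suffices to bound the form (4) for the function $e^{\lambda s}$ by $e^{Q^*(\lambda)}$. This is a norm computation of the kind known for composition operators on Fock space; compare [7].

For $0<c<1$, solve $h-cAh'=\lambda f$ and $h'-cAh=\bar\lambda f'$ in $L^2(\nu)$. The Weyl unitaries act by
$$\mathsf W(h)\mathcal E(v)=e^{-\|h\|^2/2-\langle h,v\rangle}\mathcal E(v+h).$$
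Hence the map $\mathcal E(v)\mapsto e^{\lambda\langle f',v\rangle}\mathcal E(cAv+\lambda f)$ equals $e^\gamma\,\mathsf W(h)\Gamma(cA)\mathsf W(-h')$. Here $\Gamma(cA)$ is the second-quantized contraction, and $\gamma=\frac12\|h\|^2+\frac12\|h'\|^2-\langle h,cAh'\rangle$. We compute
$$\operatorname{Re}\gamma=\frac12\int\frac{|\lambda|^2(f^2+f'^2)+2cA^2\operatorname{Re}\lambda^2}{1-c^2A^2}\,d\nu .$$
As $c\uparrow1$ this tends to $Q^*(\lambda)$, and the matrix elements tend to (4). ∎

This proves **(d)⇒(c)**.

If the $T(\eta_j,\eta_j')$ are bounded, then
$$W_n(\zeta)=\langle\Omega,T(\eta_1,\eta_1')U_1\cdots U_{n-1}T(\eta_n,\eta_n')\Omega\rangle,\qquad U_j=e^{-iP\cdot\zeta_j+P\cdot(\eta_j'+\eta_{j+1})/2}.\tag{5}$$
To check this for deep $\zeta$, absorb the damping into the factors $T$, expand them by Lemma 1, and multiply; the result is (2). Formula (5) continues $W_n$ to a bounded holomorphic function on the tube
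$$-\operatorname{Im}\zeta_j\in\tfrac12(\eta'_j+\eta_{j+1})+V^+.$$
This proves **(c)⇒(b)**.

The functions $\alpha(\eta,\eta')$ and $\beta(\eta,\eta')$ are smooth, symmetric and rotation invariant. Their differentials at $(\ell e_0,\ell e_0)$ are therefore negative multiples of $d\eta^0+d\eta'^0$. We obtain the following criterion.

> (∗) If (d) holds at $\ell$, and $\delta,\delta'\in\mathbb R^4$ satisfy $\delta^0+\delta'^0>0$, then $(\ell e_0+\epsilon\delta,\ell e_0+\epsilon\delta')$ is admissible for all small $\epsilon>0$.

**Proof of (d)⇒(a).** Fix $n$. Put $l=\ell-\epsilon/2$, $\eta_j=(l-2(j-1)\epsilon)e_0$ and $\eta'_j=(l+2j\epsilon)e_0$. By (∗), all $n$ pairs are admissible for small $\epsilon$. By (5), $W_n$ is bounded and holomorphic on $\mathcal T_l$. Since $l<\ell$, a contour shift extends it to $A_\ell$. ∎

**Proof of (a)⇒(d), given (b)⇒(d).** Suppose (L$_\ell$) holds with $\ell<\ell_0:=\ell(F)$. The Fourier transform $\hat W_n$ is a distribution supported in $(\overline{V^+})^{n-1}$ [1, Theorem 5]. For smooth $\rho$ supported in a fixed ball, (L$_\ell$) gives
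$$|\hat W_n(\rho(\cdot-q))|\le C\|\rho\|_{C^N}\exp\sum_j\ell\,(q_j^0+|\mathbf q_j|_1),\tag{6}$$
with $C$ and $N$ depending on $n$.

Choose $\delta>0$ with $\ell(1+\delta)<\ell_0$. By (∗) there is an $\epsilon>0$, independent of $n$, such that all pairs formed from the eight vectors $(\ell_0+\delta\epsilon,\pm\epsilon,\pm\epsilon,\pm\epsilon)$ are admissible. Shift contours using (5), with signs adapted to $q$. This gives (6) with the exponent replaced by
$$\sum_j\big((\ell_0+\delta\epsilon)q_j^0-\epsilon|\mathbf q_j|_1\big).$$
Take the geometric mean of the two bounds with weights $\epsilon/(\ell+\epsilon)$ and $\ell/(\ell+\epsilon)$. The exponent becomes $\ell_1\sum q_j^0$, where
$$\ell_1=\frac{\ell(\ell_0+(1+\delta)\epsilon)}{\ell+\epsilon}<\ell_0 .$$
By a partition of unity, the Laplace transform of $\hat W_n$ converges on $\mathcal T_{\ell_1}$ for every $n$. Now (b)⇒(d) gives $\ell_0\le\ell_1$, a contradiction. ∎

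## 3. Necessity: a lower bound

In Sections 3–5 we assume that (b) holds and (d) fails. Fix $l>\ell$ with $\limsup\log|F|/Q_l>1$.

### Continuation of the Wick series

The next lemma is the positivity argument of Glaser and Osterwalder–Schrader [8, 9].

**Lemma 3.** *Let $\Psi$ be a holomorphic Hilbert-space-valued function on a ball in a convex domain $U$. Suppose $\langle\Psi(z'),\Psi(z)\rangle$ continues holomorphically in $(\bar z',z)$ to all $z',z\in U$. Then $\Psi$ continues to $U$.*

*Proof.* The squared norms of the Taylor coefficients of $\Psi$ are the diagonal Taylor coefficients of the kernel. So the Taylor series of $\Psi$ converges in every concentric polydisc contained in $U$. Iterate along paths and apply the monodromy theorem. ∎

Put $f_z=e^{ip\cdot z}$ and
$$\mathcal U_n=\{(z_1,\dots,z_n):\operatorname{Im}z_1\in\tfrac\ell2e_0+V^+,\ \zeta\in\mathcal T_\ell\}.$$
For deep configurations with $\operatorname{Im}z_1$ also deep in the cone, define
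$$\Psi_n(z)=\int e^{\sum_{i<j} w_{ij}\lambda_i\lambda_j}\,\mathcal E\Big(\sum_j\lambda_jf_{z_j}\Big)d\varrho^{\otimes n}.$$
Since $F$ is real, $\langle\Psi_n(z'),\Psi_n(z)\rangle$ is $W_{2n}$ at the points $\bar z'_n,\dots,\bar z'_1,z_1,\dots,z_n$. By (b) and Lemma 3, $\Psi_n$ continues to $\mathcal U_n$.

The vectors $f_{z_1},\dots,f_{z_n}$ are linearly independent. Indeed, a linear relation would persist on the complex quadric $p^2=\mu^2$. This quadric contains a line in a null direction $k$ for which the numbers $k\cdot z_j$ are distinct, and on that line the exponentials are independent.

We claim that $\mathcal G_n(s;w(z))$ continues to a holomorphic function $G_n(s;z)$ on $\mathbb C^n\times\mathcal U_n$, and that
$$G_n(s;z)=\langle\mathcal E(u),\Psi_n(z)\rangle\quad\text{whenever }\langle u,f_{z_j}\rangle=s_j\text{ for all }j.$$
Near any given $z$, choose $u_1,\dots,u_n$ with $\det\langle u_i,f_{z_j}\rangle\ne0$, and use this formula with $u$ in their span. The set where the determinant is nonzero is connected and meets the deep region, where the claim follows from (2). The identity theorem gives both the consistency of these definitions and the formula for all $u$.

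The function $G_n$ has three properties.

**(G1)** If $\langle u,f_{z_j}\rangle=s_j$ for all $j$, then $|G_n(s;z)|\le\|\Psi_n(z)\|e^{\|u\|^2/2}$. In particular $|G_n(s;z)|\le\|\Psi_n(z)\|e^{|s|^2/2\lambda_{\min}}$, where $\lambda_{\min}$ is the least eigenvalue of the Gram matrix of the $f_{z_j}$.

**(G2)** We have $d_zG_n=\sum_{i<j}dw_{ij}\,\partial_i\partial_jG_n$, by analytic continuation. So $G_n$ is constant along any path on which all $w_{ij}$ are constant. In particular it depends only on $s$ and $\zeta\in\mathcal T_\ell$, and we regard it as a function of these.

**(G3)** Suppose the differences within two configurations $z$ and $y$ stay in compact subsets of their tubes $\mathcal T_\ell$, and $\operatorname{Im}(y_1-z_n)\in te_0+V^+$ with $t$ large enough. Then
$$G_{n+m}(s,s';z,y)=\exp\Big(\sum_{j,a}\Delta(z_j-y_a)\partial_j\partial_a'\Big)G_n(s;z)G_m(s';y).$$
Indeed, the right side converges locally uniformly by (G1) and (1). Enlarge the compact sets to convex ones containing an open set of deep points, and apply the identity theorem.

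### Growth along a long chain

Put $t_j=(j-\frac12)l$ and $Z_n(s)=G_n(s;it_1e_0,\dots,it_ne_0)$. For a unit vector $v\in L^2(\nu)$ define
$$\sigma^L_j=\langle v,e^{-t_j\omega}\rangle,\qquad\sigma^R_j=\overline{\sigma^L_{n+1-j}},\qquad B_n(k,v)=\frac1{k!}\big|(\sigma^L\!\cdot\partial)^k(\sigma^R\!\cdot\partial)^kZ_n(0)\big| .$$

**Lemma 4.** *There are $c,K>0$, a sequence $\mathcal R$ of numbers $r\to\infty$ with $\max_{|s|=\sqrt r}|F|\ge e^{cr}$, and unit vectors $v_r$ such that*
$$\max_{k\le Kr}B_n(k,v_r)\ge2^{-Kr}e^{cnr}\qquad(r\in\mathcal R,\ n=2,4,8,\dots).\tag{7}$$
*If $\mu>0$, then $v_r=\sum_{j\ge1}c_je^{-t_j\omega}$, with $|c_j|$ bounded uniformly in $j$ and $r$.*

*Proof.* Take $f=f'=e^{-l\omega/2}$ and $A=f^2$ in (4). Let $\chi=1$ if $\mu>0$. If $\mu=0$, let $\chi$ be the indicator function of $\{\omega\ge\epsilon\}$. Define $\tilde\alpha,\tilde\beta,\tilde Q$ like $\alpha(l),\beta(l),Q_l$, but with the measure $\chi\,d\nu$. For small $\epsilon$ we still have $\limsup\log|F|/\tilde Q>1$.

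For $s=x+iy$ put
$$h_\pm=\chi f\Big(\frac{x}{\tilde\alpha(1-A)}\pm\frac{iy}{\tilde\beta(1+A)}\Big).$$
Direct substitution gives
$$|\mathcal K(h_-,h_+)|=|F(s)|\,e^{-\tilde Q(s)}\,e^{\|h_+\|^2}.$$
For some $c>0$ there is a sequence of points $s$, with $r=|s|^2\to\infty$, on which $|F|e^{-\tilde Q}\ge e^{2cr}$. Let $u$ and $v=v_r$ be the normalizations of $h_-$ and $h_+$. The norm $\|h_+\|=\|h_-\|$ is comparable to $\sqrt r$. Expanding $(1\mp A)^{-1}$ in geometric series gives the last assertion of the lemma.

Write
$$\mathcal K(\bar\xi u,\xi'v)=\sum_{j,k} c_{jk}\frac{\xi^j\xi'^k}{\sqrt{j!k!}}.$$
By (1), $|c_{jk}|\le C^{j+k+1}$. At $\xi=\xi'=\|h_+\|$, the terms with $j+k>Kr$ therefore sum to at most $1$, if $K$ is large. By the Cauchy–Schwarz inequality, for large $r$ there are $j,k\le Kr$ with $|c_{jk}|\ge e^{cr}$. Fix them.

For $\operatorname{Re}\tau$ large, $T_\tau=e^{-\tau H/2}\varphi(0)e^{-\tau H/2}$ is bounded and holomorphic in $\tau$, and $T_\tau^*=T_{\bar\tau}$. As in (5),
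$$\langle\mathcal E(u'),T_{\tau_1}\cdots T_{\tau_n}\mathcal E(v')\rangle=G_n(s;i\theta_1e_0,\dots,i\theta_ne_0)\,e^{\langle u',e^{-\theta\omega}v'\rangle}.\tag{8}$$
Here $\theta=\sum\tau_a$, $\theta_a=\tau_1+\dots+\tau_{a-1}+\tau_a/2$, and
$$s_a=\langle u',e^{-\theta_a\omega}\rangle+\int e^{-(\theta-\theta_a)\omega}v'\,d\nu.$$
The right side of (8) is holomorphic for $\operatorname{Re}\tau_a>\ell$. By Lemma 3, $\Theta_n(\tau)=T_\tau^nv^{\otimes k}$ continues to $\operatorname{Re}\tau>\ell$. The identity
$$\langle\Theta_n(\bar\tau),\Theta_n(\tau)\rangle=\langle v^{\otimes k},\Theta_{2n}(\tau)\rangle$$
persists there. At $\tau=l$ we get $\|\Theta_n\|^2=\langle v^{\otimes k},\Theta_{2n}\rangle\le\|\Theta_{2n}\|$, and also $\langle u^{\otimes j},\Theta_1\rangle=c_{jk}$. Iterating, as in the usual multiple reflection argument,
$$\langle v^{\otimes k},\Theta_n\rangle\ge e^{cnr}\qquad(n=2,4,8,\dots).$$
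On the other hand, comparing coefficients in (8) gives
$$|\langle v^{\otimes k},\Theta_n\rangle|\le\sum_{a\le k}\binom ka|\langle v,A^nv\rangle|^{k-a}B_n(a,v)\le 2^k\max_{a\le k}B_n(a,v).$$
This proves (7). ∎

We now contradict (7) by showing that the growth rate in $r$ is sublinear in $n$. Below, $C_n$ and $o(n)$ are independent of $r$, of $k$ and of multi-indices.

The idea is to move the points along the complex null vector $N=\frac12(0,1,i,0)$. This changes the vectors $f_{z_j}$ in (G1) without changing any $w_{ij}$. Note that $\operatorname{Im}(bN)$ is a spatial vector of length $|b|/2$. Write $p_\perp=p^1+ip^2$.

## 4. Proof of (b)⇒(d) for $\mu=0$

Let $n=J^2$ with $J$ a power of $2$. Put $\varepsilon=e^{2\pi i/J}$, fix $0<\delta<l-\ell$, and take
$$z_j=it_je_0+\delta\varepsilon^jN.$$
Then $z\in\mathcal U_n$. Shrinking $\delta$ to $0$ and using (G2) shows that $G_n(\cdot\,;z)=Z_n$.

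We have $f_{z_j}=e^{-t_j\omega}\exp(-i\delta\varepsilon^jp_\perp/2)$. Orthogonality in the angle of $p_\perp$ gives
$$\Big\|\sum_jc_jf_{z_j}\Big\|^2=\sum_{k\ge0}\frac{(\delta/2)^{2k}}{k!^2}\int|p_\perp|^{2k}\Big|\sum_{a=1}^J\varepsilon^{ak}e^{-t_a\omega}P_a(e^{-Jl\omega})\Big|^2d\nu,$$
where $P_a(x)=\sum_{0\le j<J}c_{a+jJ}x^j$.

Keep only $k<J$ and the region $2/J\le\omega\le3/J$, $|p_\perp|\ge1/J$. Parseval's identity on $\mathbb Z/J$ bounds the result below by
$$e^{-CJ\log J}\sum_a\int_{e^{-3l}}^{e^{-2l}}|P_a(x)|^2dx .$$
On a fixed interval, the $L^2$ norm of a polynomial of degree less than $J$ is at least $C^{-J}$ times the norm of its coefficient vector. This follows by expanding in Legendre polynomials. Hence $\lambda_{\min}\ge e^{-C\sqrt n\log n}$.

By (G1), $|Z_n(s)|\le C_n\exp(e^{o(n)}|s|^2)$. Since $|\sigma_j^{L}|$ and $|\sigma_j^R|$ are uniformly bounded, (1) gives $B_n(k,v_r)\le C_ne^{o(n)k}$. Letting $r\to\infty$ in (7) yields $cn\le K\log2+o(n)$, which is false for large $n$. ∎

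## 5. Proof of (b)⇒(d) for $\mu>0$

With a mass, the Gram matrix is exponentially small in $n$. We therefore use $m$ further field operators as a source of particles at the far end of the chain.

For real $x=(x_1<\dots<x_m)$ with large gaps, let $Y_x(s')=\mathcal G_m(s';w)$ with $w_{ab}=D(x_b-x_a)$. With $\mathbf 1=(1,\dots,1)$, put
$$S_x(k,\gamma)=\frac{|\partial^\gamma(\mathbf 1\cdot\partial)^kY_x(0)|}{\sqrt{\gamma!\,k!}}.$$

**Lemma 5.** *For each $m$ there is a number $R_0$ with the following property. If $\mathcal X$ is a compact set of configurations $x$ with gaps at least $R_0$, then for large $n$, uniformly in $x\in\mathcal X$,*
$$B_n(k,v_r)\,S_x(k,\gamma)\le C_n\exp\big(o(n)k+2\mu ln|\gamma|\big).$$

*Proof.* **Step 1: geometry.** We construct configurations in which the couplings between chain and source are all multiplied by a common complex factor, while all other couplings stay fixed.

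Choose a small $\vartheta>0$ with $l\cos\vartheta>\ell$ and $\cos\vartheta>3/4$. Put
$$E=(i\cos\vartheta,0,0,-\sin\vartheta),\qquad X=(i\sin\vartheta,0,0,\cos\vartheta).$$
Then
$$-(tE+xX+bN+b'\bar N)^2=t^2+x^2+bb'.\tag{9}$$
Take $R_0$ so large that the configurations $(x_aX)_a$ are deep. Let $\tau_0$ be a large constant depending on $\mathcal X$, and let $n\ge\tau_0$. Put $\tau=\tau_0+\theta$, where $\theta$ ranges over the half-strip
$$\Sigma=\{\operatorname{Re}\theta>-1,\ |\operatorname{Im}\theta|<1+\pi/\mu\}.$$

By the asymptotics of $K_1$, the function $\mathcal L=-\mu^{-1}\log D$ is holomorphic for $\operatorname{Re}d$ large, with $\mathcal L'(d)=1+O(1/|d|)$. For $t\ge0$, solve $\partial_\theta d=1/\mathcal L'(d)$ with $d(t,0)=\tau_0+t$. The solution is holomorphic on the $1$-neighbourhood of $\Sigma$, and it satisfies
$$D(d(t,\theta))=e^{-\mu\theta}D(\tau_0+t),$$
$$d=\tau+t+O\Big(\frac{|\theta|}{\tau_0+t}\Big),\qquad \partial_td=\frac{\mathcal L'(\tau_0+t)}{\mathcal L'(d)}=1+O\Big(\frac1{\tau_0+t}\Big).$$

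For complex $\epsilon_j$ with $|\epsilon_j|\le1/n$, and with $t'_j=nl-t_j=t_{n+1-j}$, define
$$b_j=\frac{(\tau+t_j')^2-d(t_j',\theta+\epsilon_j)^2}{\tau},\qquad z_j=t_jE+b_jN,$$
$$y_a=(nl+\tau)E+x_aX-\frac{x_a^2}{\tau}N+\tau\bar N .$$

We have $(|\tau|+t)/((\tau_0+t)|\tau|)\le3/\tau_0$. So the function $((\tau+t)^2-d(t,\theta)^2)/\tau$ is $O(|\theta|/\tau_0)$, and its $t$-derivative is $O(1/\tau_0)$. The perturbation $\epsilon_j$ changes it by $O(1/n+1/\tau_0)$. Therefore
$$|b_j|\le C(1+|\theta|)/\tau_0,\qquad|b_{j+1}-b_j|\le C/\tau_0,$$
with $C$ independent of $\tau_0$ and $n$.

Consequently, for large $\tau_0$, the differences within $z$ and within $y$ stay in compact subsets of their tubes $\mathcal T_\ell$. The vector $\operatorname{Im}(y_1-z_n)$ has time component $\operatorname{Re}\tau\cos\vartheta+O(1)$, and its spatial length is at most $|\tau|/2+O(1+|\tau|/\tau_0)$. So it lies in $\frac18|\tau|e_0+V^+$. Thus $G_{n+m}(s,s';z,y)$ is holomorphic in $\theta\in\Sigma$. When $\operatorname{Re}\theta=0$ we also have $(z,y)\in\mathcal U_{n+m}$.

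**Step 2: selecting $k$ particles.** By (9) and (G2), $G_n(\cdot\,;z)=Z_n$ and $G_m(\cdot\,;y)=Y_x$. To see this, shrink the $N$-components to zero and then, for $z$, let $\vartheta\to0$. Also by (9), for every $a$,
$$\Delta(z_j-y_a)=e^{-\mu\theta}\sigma_j,\qquad\sigma_j=e^{-\mu\epsilon_j}\sigma^0_j,\qquad \sigma_j^0=D(\tau_0+t_j').$$
For large $\operatorname{Re}\theta$, (G3) now gives
$$G_{n+m}(s,s';z,y)=\sum_k\frac{e^{-\mu\theta k}}{k!}(\sigma\cdot\partial)^kZ_n(s)\,(\mathbf 1\cdot\partial)^kY_x(s').$$
The width of $\Sigma$ exceeds the period $2\pi/\mu$. By the identity theorem, the left side is a holomorphic function of $e^{-\mu\theta}$ in the disc of radius $e^\mu$. Cauchy's inequality gives
$$\frac1{k!}\big|(\sigma\cdot\partial)^kZ_n(s)\,(\mathbf 1\cdot\partial)^kY_x(s')\big|\le\max_{\operatorname{Re}\theta=0,\ |\theta|\le\pi/\mu}|G_{n+m}(s,s';z,y)|.\tag{10}$$

**Step 3: estimating the maximum.** Let $\theta$ lie on this segment and let $s=\xi\sigma^L$ with $\xi\in\mathbb C$. With the coefficients $c_j$ of Lemma 4, define $u_0$ by $\bar u_0=\sum_j\bar c_jf_{t_jE}$. Because $\mu>0$, its norm is bounded uniformly in $r$. By (9),
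$$\langle u_0,f_{z_j}\rangle=\sum_{a\ge1}\bar c_aD(t_a+t_j)=\sigma_j^L .$$
The points $y'_a=y_a-nlE$ range over a compact set independent of $n$, with $\operatorname{Im}y_a'\in V^+$. Hence $|\langle u_0,f_{y_a}\rangle|\le Ce^{-\mu nl\cos\vartheta}$.

Let $\Pi$ project onto the Fourier mode $-1$ in the angle of $p_\perp$. The $f_{z_j}$ contain only nonnegative modes, so $\Pi f_{z_j}=0$. On the other hand,
$$\Pi f_{y_a'}=-\tfrac{i\tau}2\,\bar p_\perp\,e^{ip\cdot(\tau E+x_aX)}\big(1+O(|p_\perp|^2)\big).$$
These $m$ functions are linearly independent on every set $\{\omega\le\mu+\epsilon\}$. Indeed, divide a relation by $\bar p_\perp$ and let $p_\perp\to0$. What remains is a relation between the exponentials $e^{ix_ap\cdot X}$, where the $x_a$ are distinct and $p\cdot X$ is a nonconstant analytic function of $p^3$.

By compactness, for every $\epsilon>0$ and all $\lambda\in\mathbb C^m$,
$$\Big\|\sum_a\lambda_a\Pi f_{y_a}\Big\|\ge c_\epsilon\, e^{-(\mu+\epsilon)nl\cos\vartheta}|\lambda| .$$
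So we can add to $\bar\xi u_0$ a vector in the range of $\Pi$ and obtain $u$ with
$$\langle u,f_{z_j}\rangle=\xi\sigma^L_j,\qquad\langle u,f_{y_a}\rangle=s_a',\qquad\|u\|\le e^{o(n)}\big(|\xi|+e^{\mu ln}|s'|\big).$$
By (G1), for large $n$ the right side of (10) is at most
$$C_n\exp\big(e^{o(n)}|\xi|^2+e^{3\mu ln}|s'|^2\big).\tag{11}$$

**Step 4: replacing $\sigma$ by $\sigma^R$.** We have $|\sigma^R_j|\le CD(t_j')\le C'\sigma_j^0$. So, for a fixed $c'>0$ and all $|\lambda|\le c'/n$, the vector $\sigma=\sigma^0+\lambda\sigma^R$ arises from some allowed choice of the $\epsilon_j$. Extract the coefficient of $\lambda^k$ by Cauchy's inequality. The left side of (10), with $\sigma^R$ in place of $\sigma$, is then at most $(n/c')^k$ times (11). Applying (1) in the variables $(\xi,s')$ proves the lemma. ∎

It remains to show that the source factor is not too small, even when $F$ is lacunary.

**Lemma 6.** *There is an $m$ with the following property. For all $R_0$ and $\delta\in(0,1)$ there are a compact set $\mathcal X$ with gaps at least $R_0$, a constant $C$, and infinitely many $r\in\mathcal R$ such that, for every $k\le Kr$,*
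$$\max\{S_x(k,\gamma):x\in\mathcal X,\ |\gamma|\le3\delta r\}\ge e^{-Cr}.$$

*Proof.* **Step 1: Taylor coefficients at scale $r$.** All limits in $r$ are taken along a fixed nonprincipal ultrafilter on $\mathcal R$. For a family $h=(h_r)$ of entire functions with $|h_r(s)|\le e^{C(r+|s|^2)}$, and for $\kappa\ge0$, put
$$\psi_h(\kappa)=\inf_{\epsilon>0}\lim_r\frac1r\log\max_{|j/r-\kappa|<\epsilon}\frac{|h_r^{(j)}(0)|\,r^{j/2}}{j!},\qquad I(h)=\{\kappa:\psi_h(\kappa)>-\infty\}.$$
Thus $\kappa\in I(h)$ means that $|h_r^{(j)}(0)|\ge e^{-Cr}\sqrt{j!}$, with a fixed $C$, for indices with $j/r$ arbitrarily close to $\kappa$.

By (1), $\psi_h$ is bounded above. Also by (1), on each circle $|s|=e^t\sqrt r$ the Taylor terms with $j>K'r$ sum to less than any prescribed exponential in $r$, once $K'$ is large. Cauchy's inequality and a finite covering of $[0,K']$ give
$$\mathsf m_h(t):=\lim_r\frac1r\log\max_{|s|=e^t\sqrt r}|h_r|=\sup_\kappa\big(\psi_h(\kappa)+\kappa t\big).$$
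If $I(h)\neq\emptyset$, then $\mathsf m_h(t)/t$ tends to $\sup I(h)$ as $t\to+\infty$, and to $\inf I(h)$ as $t\to-\infty$. Since $\mathsf m_{h^m}=m\,\mathsf m_h$, we get
$$\sup I(h^m)=m\sup I(h),\qquad\inf I(h^m)=m\inf I(h).\tag{12}$$

For the constant family $F$, we have $\psi_F(0)\le0$ by (1), and $\mathsf m_F(0)>0$ by Lemma 4. So $I(F)$ contains a positive point.

For $h_r=F^{(q)}/\sqrt{q!}$ with $q=\lfloor\kappa_0r\rfloor$, the sets $I(h)$ and $I(F)-\kappa_0$ agree on $(0,\infty)$. Moreover $0\in I(h)$ only if $\kappa_0\in I(F)$. There are three cases.

1. $I(F)$ is dense in $[0,\infty)$. Take $m=1$ and $\Phi=F$.
2. $b=\sup I(F)<\infty$. Put $a=b$.
3. $I(F)$ is unbounded and not dense. Choose $b\in\overline{I(F)}$ and $a\in(0,b]$ with $(b-a,b)\cap I(F)=\emptyset$.

In cases 2 and 3, fix an even $m>(K+1)/a$. For $\kappa\in(0,K+1)$ take $\kappa_0=b-\kappa/m$ and $\Phi_r=(F^{(q)}/\sqrt{q!})^m$. By (12), $\kappa=\sup I(\Phi)$ in case 2, and $\kappa=\inf I(\Phi)$ in case 3.

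In every case, the union of the sets $I(\Phi)$ is dense in $(0,K+1)$. Select a sufficiently fine finite subset of it. Then, for infinitely many $r$, each $k\le Kr$ admits an index $j\in[k,k+\delta r]$, and one of finitely many families $\Phi$, with
$$|\Phi_r^{(j)}(0)|\ge e^{-Cr}\sqrt{j!}.\tag{13}$$
In case 1 this finishes the proof, with $\gamma=j-k$.

**Step 2: realizing (13) by $m/2$ distant pairs.** By (2) and (1), the function
$$P_j(w)=(\mathbf 1\cdot\partial)^j\mathcal G_m(0;w)/\sqrt{j!}$$
is holomorphic and bounded by $e^{C_0r}$ on a fixed polydisc $|w_{ab}|\le w_0$. Write $w=(w',w'')$ with $w'=(w_{12},w_{34},\dots)$. The coefficient of $(w_{12}w_{34}\cdots)^q$ in $P_j(w',0)$ is $\Phi_r^{(j)}(0)/\sqrt{j!}$. Since $q=O(r)$, the supremum of $|P_j(w',0)|$ on the polydisc of radius $w_0/2$ is at least $e^{-Cr}$.

Fix $R_1\ge R_0$ with $D(R_1)<w_0/2$. Apply the two-constants theorem in each variable. It yields a point $w'$ with all coordinates in the interval $D([R_1,R_1+1])$ such that
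$$|P_j(w',0)|\ge e^{-C_1r}.$$

Let $\mathcal X$ consist of the configurations with $x_1=0$, with gaps in $[R_1,R_1+1]$ inside the pairs, and with gaps $R\ge R_0$ between consecutive pairs. Some $x\in\mathcal X$ realizes $w'$. Its remaining couplings $w''$ are at most $D(R)$.

For large $R$, the function $\lambda\mapsto P_j(w',(1-\lambda)w'')$ is bounded by $e^{C_0r}$ on $|\lambda|\le w_0/(2D(R))$. The constants $C_0$ and $C_1$ do not depend on $R$. Fix $R$ so large that the Taylor terms of order greater than $\delta r$ contribute less than $\frac12e^{-C_1r}$ at $\lambda=1$. Then some Taylor coefficient of order $k'\le\delta r$ has modulus at least $e^{-C_2r}$.

That coefficient is
$$\frac1{k'!\sqrt{j!}}\Big(-\sum w''_{ab}\partial_a\partial_b\Big)^{k'}(\mathbf 1\cdot\partial)^{j-k}(\mathbf 1\cdot\partial)^kY_x(0).$$
Expand the first two operators into monomials $\partial^\gamma$, where $|\gamma|=2k'+j-k\le3\delta r$. Their coefficients have total modulus at most $e^{Cr}$, and
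$$\sqrt{\gamma!\,k!}\le\sqrt{(j+2k')!}\le e^{Cr}k'!\sqrt{j!}.$$
So some $S_x(k,\gamma)$ is at least $e^{-C_3r}$. ∎

To conclude, choose $\delta<\min(1,c/(6\mu l))$. Take $m$ from Lemma 6, then $R_0$ from Lemma 5, and then $\mathcal X$ and $C$ from Lemma 6. None of these depends on $n$. Combine both lemmas with (7) and let $r\to\infty$:
$$cn\le K\log2+C+o(n)+6\mu l\delta n .$$
This is false for large $n$. Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

The minimum defining $L_*$ exists. Indeed, the norm is lower semicontinuous, and the constraint keeps both $b$ and $L-b$ away from $0$.

### Sufficiency

We follow the contour deformation of [1, Theorem 3], with a different contour and with the criterion (3).

Fix $n$ and $k$. By the Perron–Frobenius theorem, every finite principal submatrix of $\mathsf M_{L,b}$ has strictly smaller norm than the full matrix. We can therefore choose $0<b<l<L_*$ such that $2g\|\mathsf M\|<1$, where $\mathsf M$ is the submatrix of $\mathsf M_{l,b}$ on the points
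$$a_j=(j-k)l+b/2\quad(1\le j\le k),\qquad a_j=(j-k-1)l-b/2\quad(k<j\le n).$$
Consider the contours
$$\zeta_j=\xi_j-ile_0\quad(j\ne k),\qquad\zeta_k=\xi_k+ite_0,\qquad|t|\le b,$$
and put $w_{ij}=D\big(\sqrt{-(z_i-z_j)^2}\big)$.

If $i\le k<j$, then $-\operatorname{Im}(z_i-z_j)=((j-i-1)l-t)e_0$. For the other pairs $i<j$ it equals $(j-i)le_0$. Hence $|w_{ij}|\le\mathsf M_{ij}$ for every pair except possibly $(k,k+1)$.

For that pair, $|w_{k,k+1}|\le D(b)=\mathsf M_{k,k+1}$ when $t=\pm b$. The same bound holds for all $|t|\le b$ when $\xi_k^2\le-b^2$, because then $\operatorname{Re}(-\zeta_k^2)\ge b^2$. By (3), $\mathcal G_n(0;w)$ is bounded and holomorphic at all these points.

The contour $t=-b$ represents $W_n$, which proves (L$_{L_*}$). By the symmetry of $\mathcal G_n$, the contour $t=b$ represents the transposed functional. Both statements follow by shifting contours term by term in the Wick series.

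In the difference of the two integrals, apply Cauchy's theorem in $\zeta_k^0$ to the rectangle
$$|\operatorname{Re}\zeta^0_k|\le\sqrt{|\boldsymbol\xi_k|^2-b^2},\qquad|\operatorname{Im}\zeta_k^0|\le b,$$
whenever $|\boldsymbol\xi_k|>b$. This replaces its horizontal sides by its vertical sides. Only points with $\xi_k^2\ge-b^2$ and $|t|\le b$ remain.

At such a point, moving $\boldsymbol\xi_k$ radially by at most $b$ puts $\xi_k$ in the closed light cone. So the remaining contours lie within distance $l<L_*$ of $\overline{V_{(k)}}$. The resulting integral is continuous on $A_{L_*}(V_{(k)})$, which proves (C$_{L_*}$).

### Optimality

Let $F=e^{gs^2}$, and suppose (L$_L$) and (C$_L$) hold with $L<L_*$. Since all $d_j\ge0$, the Fourier transform $\hat W_n$ is a positive measure.

For $\eta\in(V^+)^{n-1}$, let $w(\eta)$ be the symmetric matrix of couplings at $\zeta=-i\eta$, with zero diagonal. Let $\Lambda(\eta)$ be its Perron eigenvalue, which is smooth in $\eta$. Gaussian integration, as in [5], together with (3), gives
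$$\int e^{-q\cdot\eta}\,d\hat W_n(q)=\det(1-2gw(\eta))^{-1/2}\qquad\text{if }2g\Lambda(\eta)<1.\tag{14}$$

For $n=2k\ge4$, define $L_n$ like $L_*$, using only the $n$ central points. By compactness, $L_n\uparrow L_*$. Fix $n$ with $L_n>L$, let $b$ be a corresponding parameter, and put
$$\eta^*=(L_n,\dots,L_n,\,L_n-b,\ b,\ L_n-b,\,L_n,\dots,L_n)\,e_0 .$$
Minimality of $L_n$ implies that $2g\Lambda(\eta^*)=1$, and that $b$ minimizes $\Lambda$ at fixed $L_n$. Applying (14) to $c\eta^*$ and letting $c\downarrow1$ gives
$$\int e^{-q\cdot\eta^*}d\hat W_n=\infty.\tag{15}$$

Write $d\Lambda=-q^*\cdot d\eta$ at $\eta^*$. Rotation invariance gives $q_j^*=E_je_0$. Positivity of the Perron vector and $D'<0$ give $E_j>0$. Stationarity in $b$ gives $E_k=E_{k-1}+E_{k+1}$.

By assumption, the functional obtained by transposing $z_k$ and $z_{k+1}$ extends to $A_L(\mathbb R^{4(n-1)})$. As in (6), the $\hat W_n$-measure of the unit ball around $q$ is then at most $Ce^{L\mathsf n(q)}$, where
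$$\mathsf n(q)=\sum_{j\ne k}|q_j|_1+|q_{k-1}-q_k+q_{k+1}|_1 .$$
We have $q^*\cdot\eta^*=L_n\mathsf n(q^*)>L\mathsf n(q^*)$. So the integral in (15) converges over a conic neighbourhood of $q^*$.

For any other direction $q$, choose $\delta$ with $q^*\cdot\delta>0>q\cdot\delta$. For small $\epsilon>0$, the point $\eta=\eta^*+\epsilon\delta$ satisfies $2g\Lambda(\eta)<1$ and $q\cdot\eta<q\cdot\eta^*$. By (14), the integral in (15) also converges over a conic neighbourhood of $q$. Finitely many such cones cover all directions, which contradicts (15).

### Numerical bounds

The entries of $\mathsf M_{L,b}$ are largest at $\mu=0$, so it suffices to treat that case. There
$$L_*^2=\frac g6\cdot\frac3{\pi^2}\min_{0<b<1}\|\mathsf K_b\|,\qquad\mathsf K_b=4\pi^2\mathsf M_{1,b}.$$
On reflection-symmetric vectors $(v_0,v_1,\dots)$, the matrix $\mathsf K_b$ acts with entries
$$k_{00}=b^{-2},\qquad k_{0j}=k_{j0}=(j-b)^{-2}+j^{-2},\qquad k_{ij}=1_{i\ne j}(i-j)^{-2}+(i+j-b)^{-2}\quad(i,j\ge1).$$

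*Upper bound.* Take $b=\frac12$ and $v=(1,\ 0.725,\ 0.23,\ 0.125,\ 0.125,\dots)$. Using $\sum j^{-2}=\pi^2/6$ and $\sum(j-\frac12)^{-2}=\pi^2/2$, one finds:

| $i$ | 0 | 1 | 2 | 3 | $\ge4$ |
|---|---|---|---|---|---|
| upper bound for $(\mathsf K_bv)_i$ | 7.896 | 5.712 | 1.792 | 0.984 | 0.76 |
| $7.9\,v_i$ | 7.9 | 5.7275 | 1.817 | 0.9875 | 0.9875 |

Schur's test gives $\|\mathsf K_{1/2}\|\le7.9$, and $3\cdot7.9/\pi^2<1.55^2$.

*Lower bound.* For any $b$, take $v=(1,\frac23,\frac15,0,\dots)$. Then
$$\sum k_{ij}v_iv_j\ge b^{-2}+\tfrac43(1-b)^{-2}+1.94\ge\big(1+(4/3)^{1/3}\big)^3+1.94>11.2,$$
while $\sum v_i^2<1.485$. So $\|\mathsf K_b\|>7.54$, and $3\cdot7.54/\pi^2>1.51^2$. Theorem 2 is proved. ∎
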